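# Rectangularity and paramonotonicity of linear relations without reflexivity or closed domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauschke, Wang and Yao proved that six properties of a maximally monotone linear relation $A$, including rectangularity and paramonotonicity, are equivalent when the space is reflexive and both $\operatorname{dom}A$ and $\operatorname{ran}A_+$ are closed. They asked whether the domain assumption is needed. We prove the equivalence in every Banach space, with the domain assumption replaced by the weaker condition that the closure of $A_+$ is maximally monotone. For paramonotone relations, our hypothesis is also necessary. We then determine all implications among the six properties that hold in reflexive spaces when only $\operatorname{ran}A_+$ is assumed closed. In that setting paramonotonicity does not imply rectangularity, and rectangularity does not pass to the adjoint.

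## 1. Introduction

Throughout, $X$ is a real Banach space and $A:X\rightrightarrows X^*$ is a maximally monotone linear relation. Its adjoint $A^*:X^{**}\rightrightarrows X^*$ is defined by
$$
(z,g)\in\operatorname{gra}A^*\iff \langle z,f\rangle=\langle x,g\rangle\quad\text{for all }(x,f)\in\operatorname{gra}A .
$$
Put $A^\dagger=A^*|_X$, so that $A^\dagger=A^*$ when $X$ is reflexive. The symmetric part $A_+=\frac12(A+A^\dagger)$ has domain $\operatorname{dom}A\cap\operatorname{dom}A^\dagger$.

A monotone linear relation $B$ from $X$ or $X^{**}$ to $X^*$ is

- *paramonotone* if $(x,f)\in\operatorname{gra}B$ and $\langle x,f\rangle=0$ imply $f\in B0$, or equivalently $x\in\ker B$;
- *rectangular* (or $3^*$ monotone [6]) if, for all $z\in\operatorname{dom}B$ and $g\in\operatorname{ran}B$,
$$
F_B(z,g):=\sup_{(x,f)\in\operatorname{gra}B}\big(\langle z,f\rangle+\langle x,g\rangle-\langle x,f\rangle\big)<\infty;
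$$
- *angle-bounded* if there is $C$ such that $|\langle x,g\rangle-\langle y,f\rangle|\le C\langle x,f\rangle^{1/2}\langle y,g\rangle^{1/2}$ for all $(x,f),(y,g)\in\operatorname{gra}B$.

We study the following conditions.

- **(i)** $A$ is rectangular.
- **(ii)** $\overline{\operatorname{ran}A}^{\,w^*}=\operatorname{ran}A_+$.
- **(iii)** $\ker A_+=\ker A$.
- **(iv)** $A$ is paramonotone.
- **(v)** $A^\dagger$ is paramonotone.
- **(vi)** $A^\dagger$ is rectangular.

In a reflexive space, the closure in (ii) is the norm closure.

### Previous results

The strongest equivalence theorem known to me is the following.

**Theorem (Bauschke–Wang–Yao [5, Theorem 4.7]).** *If $X$ is reflexive and $\operatorname{dom}A$ and $\operatorname{ran}A_+$ are closed, then (i)–(vi) are equivalent.*

The same paper proves (i)⇒(iv)⇔(v) in general, and (i)⇔(vi) when $\operatorname{dom}A$ is closed. It shows that closedness of $\operatorname{ran}A_+$ cannot be dropped, and it leaves open whether closedness of $\operatorname{dom}A$ can be [5, Remark 4.8]. Edwards [8] studied (i)⇒(iv) in Hilbert space without maximality.

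Arlinskiĭ and Tretter [2, Theorem 3.1] constructed maximal sectorial operators with $\operatorname{dom}A\cap\operatorname{dom}A^*=\{0\}$. As a by-product, (i) does not imply (ii) if one only assumes that $\operatorname{ran}A_+$ is closed. Sectorial operators satisfy all five conditions other than (ii), however, so they cannot separate rectangularity from paramonotonicity. In [3] the same authors study when $A_+$ equals the form real part of an operator that is assumed to be sectorial.

### New results

Our hypothesis is

> **(H)** $\operatorname{ran}A_+$ is norm closed, and the norm closure of $\operatorname{gra}A_+$ is maximally monotone.

**Theorem 1.** *Let $X$ be any real Banach space.*

**(a)** *If $\operatorname{dom}A$ and $\operatorname{ran}A_+$ are closed, then (H) holds.*

**(b)** *Under (H), conditions (i)–(vi) are equivalent, with either the weak\* or the norm closure in (ii). They are also equivalent to each of the following:*

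- **(vii)** *$\operatorname{ran}A=\operatorname{ran}A^*=\operatorname{ran}A_+$;*
- **(viii)** *$A$ is angle-bounded;*
- **(ix)** *the full adjoint $A^*$ is monotone and paramonotone;*
- **(x)** *the full adjoint $A^*$ is monotone and rectangular.*

**(c)** *Condition (ii) implies (H). Hence, for paramonotone $A$, hypothesis (H) is necessary and sufficient for the equivalence of (i)–(vi).*

Thus reflexivity is superfluous in the theorem of [5], the domain hypothesis is weakened to an optimal one, and the conclusion is stronger.

For example, let $X=\ell^1$, and let $Sx=(2^nx_n)_n$, defined whenever this sequence is bounded. Let $G:\ell^1\to\ell^\infty$ be bounded, linear and skew, meaning $\langle x,Gx\rangle=0$ for all $x$. Then $A=S+G$ is maximally monotone, and $A_+=S$ is maximally monotone and onto. So (H) holds, although $X$ is not reflexive and $\operatorname{dom}A$ is not closed.

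The next theorem answers the question of [5] for every implication among the six conditions.

**Theorem 2.** *If $X$ is reflexive, then*
$$
\text{(ii)}\Rightarrow[\text{(i) and (vi)}],\qquad
[\text{(i) or (vi)}]\Rightarrow\text{(iii)}\Leftrightarrow\text{(iv)}\Leftrightarrow\text{(v)}.
$$
*Every assignment of truth values to (i)–(vi) consistent with these implications occurs on $\ell^2$ with $\operatorname{ran}A_+$ closed. In particular, there are densely defined, single-valued, strictly monotone and maximally monotone linear operators on $\ell^2$ of each of the following kinds.*

**(a)** *$\operatorname{dom}A=\operatorname{dom}A^*$ and $\operatorname{ran}A_+$ is closed of codimension one, but neither $A$ nor $A^*$ is rectangular.*

**(b)** *$\operatorname{ran}A_+$ is closed and $A$ is rectangular, but $A^*$ is not rectangular.*

If condition (ii) is set aside, a Poincaré inequality suffices:

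> **(P)** There is $C$ such that $\operatorname{dist}(x,\ker A_+)\le C\langle x,f\rangle^{1/2}$ for all $(x,f)\in\operatorname{gra}A$.

We shall see that (H) implies (P).

**Theorem 3.** *Let $X$ be any real Banach space.*

**(a)** *Under (P), conditions (i), (iii), (iv) and (v) are equivalent and imply (vi). The same holds for $A+G$, for every bounded linear skew $G:X\to X^*$.*

**(b)** *If $A$ is paramonotone and (P) fails, there are bounded linear skew operators $G$, of rank at most two and arbitrarily small norm, such that $A+G$ is maximally monotone and paramonotone but not rectangular.*

Part (b) may be compared with [5, Proposition 5.4], which perturbs a bounded operator on a reflexive space by a bijective skew operator.

## 2. Preliminaries

For $U\subseteq X$ and $W\subseteq X^*$, we denote the annihilators by $U^\perp\subseteq X^*$ and $W_\perp\subseteq X$. If $B$ is a monotone linear relation, the Cauchy–Schwarz inequality on its graph gives
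$$
|\langle x,g\rangle+\langle y,f\rangle|\le2\langle x,f\rangle^{1/2}\langle y,g\rangle^{1/2}
\qquad\big((x,f),(y,g)\in\operatorname{gra}B\big).\tag{1}
$$
Most of the next three lemmas is contained in [5] or the works cited there. We include the short proofs.

**Lemma 4.** *For a monotone linear relation $B$, rectangularity is equivalent to each of the following.*

- **(R1)** *For each $g\in\operatorname{ran}B$ there is $C$ with $|\langle x,g\rangle|\le C\langle x,f\rangle^{1/2}$ for all $(x,f)\in\operatorname{gra}B$.*
- **(R2)** *For each $z\in\operatorname{dom}B$ there is $C$ with $|\langle z,f\rangle|\le C\langle x,f\rangle^{1/2}$ for all $(x,f)\in\operatorname{gra}B$.*

*In particular, angle-bounded relations are rectangular.*

*Proof.* Let $\ell$ be a linear functional on $\operatorname{gra}B$. By scaling, $\ell(x,f)-\langle x,f\rangle$ is bounded above if and only if $|\ell(x,f)|\le C\langle x,f\rangle^{1/2}$ for some $C$. Hence rectangularity is equivalent to (R1) and (R2) together. By (1), these two conditions are equivalent to each other. Finally, (1) and angle-boundedness give (R1). ∎

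From now on, write
$$
D=\operatorname{dom}A,\qquad D_0=\operatorname{dom}A_+,\qquad N=\ker A_+ .
$$
The graphs of $A$ and $A^\dagger$ are norm closed.

**Lemma 5.**

**(a)** *$A0=A^\dagger0=D^\perp$ and $\ker A=(\operatorname{ran}A)_\perp$. Moreover, $\operatorname{ran}A^*\subseteq(\ker A)^\perp=\overline{\operatorname{ran}A}^{\,w^*}$.*

**(b)** *$A^\dagger$ is monotone. If $\langle x,f\rangle=0$, then $f\in Ax$ if and only if $-f\in A^\dagger x$.*

*Proof.* (a) By (1), $A0\subseteq D^\perp$ and $\ker A\subseteq(\operatorname{ran}A)_\perp$. The reverse inclusions follow from maximality, since the points of $\{0\}\times D^\perp$ and $(\operatorname{ran}A)_\perp\times\{0\}$ are monotonically related to $\operatorname{gra}A$. The rest follows from the definition of $A^*$ and the bipolar theorem.

(b) Let $v\in A^\dagger y$ with $\langle y,v\rangle\le0$. For $(x,f)\in\operatorname{gra}A$,
$$
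\langle x-y,f+v\rangle=\langle x,f\rangle-\langle y,v\rangle\ge0 .
$$
By maximality, $-v\in Ay$. The definition of the adjoint then gives $\langle y,-v\rangle=\langle y,v\rangle$, so $\langle y,v\rangle=0$. This proves monotonicity and the "if" statement. The "only if" statement follows from (1). ∎

Since $A0=D^\perp$, the formula
$$
s(x,y)=\tfrac12\big(\langle x,g\rangle+\langle y,f\rangle\big)\qquad(f\in Ax,\ g\in Ay)
$$
defines a positive semidefinite symmetric form on $D$. Put $|x|=s(x,x)^{1/2}$ and
$$
E=\{h\in X^*:\text{ there is }C\text{ with }|\langle x,h\rangle|\le C|x|\text{ for all }x\in D\}.
$$
The definition of $A^\dagger$ gives
$$
\langle x,h\rangle=s(x,y)\qquad(x\in D,\ h\in A_+y).\tag{2}
$$

**Lemma 6.** *We have*
$$
\ker A\subseteq N=\{x\in D:|x|=0\},\qquad \operatorname{ran}A_+\subseteq E\subseteq N^\perp .
$$
*Condition (i) is equivalent to $\operatorname{ran}A\subseteq E$. Moreover, (i)⇒(iii)⇔(iv)⇔(v).*

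*Proof.* If $x\in N$, then $|x|=0$ by (2). If $|x|=0$, then $0\in A_+x$ by Lemma 5(b). The displayed inclusions now follow from (2) and the definitions. The description of (i) is (R1).

Paramonotonicity of $A$ means $N\subseteq\ker A$, so (iii)⇔(iv). Lemma 5(b) and $A0=A^\dagger0$ give (iv)⇔(v). If (i) holds, then $\operatorname{ran}A\subseteq N^\perp$, so $N\subseteq(\operatorname{ran}A)_\perp=\ker A$. ∎

**Lemma 7.** *(P) holds if and only if $E=N^\perp$.*

*Proof.* For $h\in N^\perp$ we have $|\langle x,h\rangle|\le\|h\|\operatorname{dist}(x,N)$. Thus (P) implies $E=N^\perp$.

Conversely, suppose $E=N^\perp=(X/\overline N)^*$. Then $\{x+\overline N:x\in D,\ |x|\le1\}$ is weakly bounded, hence bounded. This gives (P). ∎

## 3. A reformulation of (H)

Suppose that $\operatorname{ran}A_+$ is closed. The triples $(y,u,v)$ with $u\in Ay$ and $v\in A^\dagger y$ form a Banach space, and $(y,u,v)\mapsto\frac12(u+v)$ maps this space onto $\operatorname{ran}A_+$. By the open mapping theorem, there is $\kappa$ such that every $h\in\operatorname{ran}A_+$ has a representation
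$$
h=\tfrac12(u+v),\qquad u\in Ay,\quad v\in A^\dagger y,\qquad \|y\|+\|u\|+\|v\|\le\kappa\|h\|.\tag{3}
$$

**Lemma 8.** *(H) holds if and only if $\operatorname{ran}A_+=N^\perp$. In particular, (H) implies (P).*

*Proof.* Let $S$ be the relation whose graph is the norm closure of $\operatorname{gra}A_+$. By (2), $S$ is monotone and symmetric: $\langle x,h\rangle=\langle y,f\rangle$ for $(x,f),(y,h)\in\operatorname{gra}S$.

Assume (H), and put $R=\operatorname{ran}A_+=\operatorname{ran}S$. We first show that $R$ is weak\* closed. Define the lower semicontinuous convex function
$$
\varphi(x)=\sup_{(y,h)\in\operatorname{gra}S}\big(\langle x,h\rangle-\tfrac12\langle y,h\rangle\big).
$$
For $(x,f)\in\operatorname{gra}S$, symmetry and monotonicity give $\varphi(x)=\frac12\langle x,f\rangle$. Hence $\varphi(z)\ge\varphi(x)+\langle z-x,f\rangle$ for all $z$. By maximality, $S=\partial\varphi$.

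The Brøndsted–Rockafellar theorem [11, Theorem 3.1.2] gives
$$
\operatorname{ran}\partial\varphi\subseteq\operatorname{dom}\varphi^*\subseteq\overline{\operatorname{ran}\partial\varphi},
$$
so $\operatorname{dom}\varphi^*=R$. A finite lower semicontinuous convex function on a Banach space is continuous. Thus $\varphi^*\le m$ on $R\cap\varepsilon B_{X^*}$ for some $m,\varepsilon>0$, where $B_{X^*}$ is the closed unit ball. Therefore
$$
R\cap\varepsilon B_{X^*}=\{\varphi^*\le m\}\cap\varepsilon B_{X^*}
$$
is weak\* closed. By the Krein–Šmulian theorem, so is $R$. Lemma 5(a), applied to $S$, now gives $R=(\ker S)^\perp$.

Let $x\in\ker S$, and choose $(x_n,h_n)\in\operatorname{gra}A_+$ converging to $(x,0)$. By (3), there are $y_n\to0$ with $h_n\in A_+y_n$. Then $x_n-y_n\in N$, so $x\in\overline N$. Hence $\ker S=\overline N$ and $R=N^\perp$.

Conversely, assume $\operatorname{ran}A_+=N^\perp$, which is a closed subspace. Let $(z,g)$ be monotonically related to $\operatorname{gra}S$. Testing against $N\times\{0\}$ gives $g\in N^\perp$, so $g\in A_+y$ for some $y$. By linearity, $(z-y,0)$ is monotonically related to $\operatorname{gra}A_+$:
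$$
\langle z-y,h\rangle\le\langle x,h\rangle\qquad\big((x,h)\in\operatorname{gra}A_+\big).
$$
Scaling $(x,h)$ shows that $z-y\in(N^\perp)_\perp=\overline N$. Thus $(z,g)\in\operatorname{gra}S$, and $S$ is maximal.

The last assertion follows from Lemmas 6 and 7. ∎

## 4. Proof of Theorem 1

The main step is a factorization through a Hilbert space. Factorizations of this kind are familiar for operators assumed to be sectorial or angle-bounded; see Browder and Gupta [7]. Here the angle bound has to be proved, and $D_0$ is not assumed to be a core for $A$.

Step 2 below uses the iteration argument of Krein and Lax for symmetrizable operators [9]. A related passage from a norm bound to a sector bound, for bounded Hilbert space operators, appears in [1].

**Proposition 9.** *Assume (H) and (iv). Then $N=\ker A$ is closed, and there are a Hilbert space $V$, a bounded operator $\iota:V\to X/N$ and a bounded skew operator $K$ on $V$ such that*
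$$
\operatorname{gra}A=\{(x,f)\in X\times N^\perp:\ x+N=\iota(I+K)^{-1}jf\}.\tag{4}
$$
*Here $j:N^\perp\to V$ is the adjoint of $\iota$, defined by $(w,jh)_V=\langle\iota w,h\rangle$.*

*Proof.* By Lemmas 5, 6 and 8, we have $N=\ker A$ and $\operatorname{ran}A_+=N^\perp$. The ranges of $A$ and $A^\dagger$ lie in $N^\perp$, and (P) holds.

*Step 1: the Hilbert space.* Give $V_0=D_0/N$ the inner product induced by $s$. Let $V$ be its completion, and write $[y]$ for the class of $y\in D_0$. By (P), the map $[y]\mapsto y+N$ extends to a bounded operator $\iota:V\to X/N$. By (2),
$$
jh=[y]\qquad\text{whenever }h\in A_+y.\tag{5}
$$
In particular, $j(N^\perp)=V_0$.

*Step 2: the skew part is bounded.* Let $y,y'\in D_0$, $u\in Ay$, $v\in A^\dagger y$ and $u'\in Ay'$. Then
$$
\big([y'],\tfrac12j(u-v)\big)_V=\tfrac12\big(\langle y',u\rangle-\langle y,u'\rangle\big).
$$
The right side depends only on $y$ and $y'$. It is bilinear and antisymmetric, and it vanishes if $y\in N$. Hence
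$$
K[y]=\tfrac12j(u-v)
$$
defines a linear skew map $K:V_0\to V_0$. Together with (5), this gives
$$
jv=(I-K)[y]\qquad(y\in D_0,\ v\in A^\dagger y).\tag{6}
$$

By (3) and (5), for each $h\in N^\perp$ there is $h'\in N^\perp$ with $Kjh=jh'$ and $\|h'\|\le\kappa\|h\|$. Iterating,
$$
\|K^njh\|_V\le\|j\|\,\kappa^n\|h\|\qquad(n\ge1).
$$
Let $w=jh$ be a unit vector of $V_0$. Skewness gives
$$
\|K^nw\|_V^2=|(K^{2n}w,w)_V|\le\|K^{2n}w\|_V .
$$
By induction,
$$
\|Kw\|_V^{2^m}\le\|K^{2^m}w\|_V\le\|j\|\,\kappa^{2^m}\|h\|.
$$
Taking roots and letting $m\to\infty$ yields $\|Kw\|_V\le\kappa$. Thus $K$ extends to a bounded skew operator on $V$. The operators $I\pm K$ are invertible by the Lax–Milgram theorem.

*Step 3: identification of $A$.* Let $(x,f)\in\operatorname{gra}A$. The functional $[y]\mapsto s(x,y)$ is bounded on $V_0$, so there is $p\in V$ with $s(x,y)=(p,[y])_V$ for all $y\in D_0$.

Given $h\in N^\perp$, choose $y$ with $h\in A_+y$. By (2) and (5),
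$$
\langle x,h\rangle=s(x,y)=(p,jh)_V=\langle\iota p,h\rangle .
$$
Hence $x+N=\iota p$. For $y\in D_0$ and $v\in A^\dagger y$, equation (6) now gives
$$
(jf,[y])_V=\langle y,f\rangle=\langle x,v\rangle=(p,jv)_V=((I+K)p,[y])_V .
$$
Thus $jf=(I+K)p$, which proves the inclusion "$\subseteq$" in (4).

Let $(x,f)$ and $(x',f')$ belong to the right side of (4). With $p=(I+K)^{-1}jf$ and $p'=(I+K)^{-1}jf'$, we have
$$
\langle x,f'\rangle=(p,(I+K)p')_V.\tag{7}
$$
In particular, $\langle x,f\rangle=\|p\|_V^2\ge0$. So the right side of (4) is a monotone subspace, and maximality of $A$ gives equality. ∎

**Proof of Theorem 1(b).** Assume (H). By Lemma 6, (i)⇒(iii)⇔(iv)⇔(v).

*(iv) implies (vii)–(x).* By (4), $\operatorname{ran}A=N^\perp$. By (7),
$$
|\langle x,f'\rangle-\langle x',f\rangle|=2|(p,Kp')_V|\le2\kappa\langle x,f\rangle^{1/2}\langle x',f'\rangle^{1/2},
$$
which is (viii).

Formula (4) also shows that $(z,g)\in X^{**}\times X^*$ belongs to $\operatorname{gra}A^*$ if and only if $g\in N^\perp$ and
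$$
\langle z,f\rangle=(r,jf)_V\quad\text{for all }f\in N^\perp,\qquad\text{where }r=(I-K)^{-1}jg.\tag{8}
$$
Given $g\in N^\perp$, any $z\in X$ with $z+N=\iota r$ satisfies (8). Hence $\operatorname{ran}A^*=N^\perp$, which proves (vii).

For $(z,g),(z',g')\in\operatorname{gra}A^*$ with corresponding vectors $r,r'$, equation (8) gives
$$
\langle z,g'\rangle=(r,(I-K)r')_V .
$$
Therefore $A^*$ is monotone and angle-bounded, and Lemma 4 gives (x). If $\langle z,g\rangle=0$, then $r=0$, so $(0,g)$ satisfies (8). This proves (ix).

*(vi) implies (iv).* Let $(x,f)\in\operatorname{gra}A$ with $\langle x,f\rangle=0$. Then $(x,-f)\in\operatorname{gra}A^\dagger$ by Lemma 5(b). By (R2) for $A^\dagger$, the functional $f$ vanishes on $\operatorname{dom}A^\dagger\supseteq D_0\supseteq N$. Lemma 8 gives $y\in D_0$ with $f\in A_+y$. Then $|y|^2=\langle y,f\rangle=0$, so (2) gives $f\in D^\perp=A0$.

*The remaining implications.* Since $\operatorname{ran}A_+=N^\perp$ is weak\* closed, (vii) implies (ii) with either closure. Either version of (ii) gives $\operatorname{ran}A\subseteq\operatorname{ran}A_+\subseteq E$, and hence (i). Lemma 4 gives (viii)⇒(i). Restriction to $X$ gives (ix)⇒(v) and (x)⇒(vi). Thus all ten conditions are equivalent. ∎

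**Proof of Theorem 1(a).** Let $D$ be closed. The projection $\operatorname{gra}A\to D$ is open. Hence, for each $y\in D$, the functional $x\mapsto\langle y,Ax\rangle$ is bounded on $D$. Any Hahn–Banach extension of it belongs to $A^\dagger y$. Thus $D_0=D$. Also $A_+0=D^\perp$ by Lemma 5(a).

Let $(z,g)$ be monotonically related to $\operatorname{gra}A_+$. Testing against $\{0\}\times D^\perp$ gives $z\in D$. Choose $h\in A_+z$. Then $(0,g-h)$ is monotonically related to $\operatorname{gra}A_+$, and scaling gives $g-h\in D^\perp=A_+0$. So $g\in A_+z$. Thus $A_+$ itself is maximally monotone, and (H) holds when its range is closed. ∎

**Proof of Theorem 1(c).** If (ii) holds, Lemmas 5 and 6 give
$$
\operatorname{ran}A_+\subseteq N^\perp\subseteq(\ker A)^\perp=\operatorname{ran}A_+ .
$$
Now apply Lemma 8. ∎

## 5. Proof of Theorem 2

By parts (c) and (b) of Theorem 1, condition (ii) implies all the others. In view of Lemma 6, the only stated implication left to prove is (vi)⇒(iv).

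Let $X$ be reflexive, assume (vi), and let $(x,f)\in\operatorname{gra}A$ with $\langle x,f\rangle=0$. Then $(x,-f)\in\operatorname{gra}A^*$, and (R1) gives $x\in(\operatorname{ran}A^*)_\perp$. Since $\operatorname{gra}A$ is closed, the bipolar theorem gives $(\operatorname{ran}A^*)_\perp=\ker A$. This proves (iv).

Exactly six assignments of truth values are consistent with the implications:

| Conditions that hold | Example |
|---|---|
| none | a skew orthogonal operator on $\ell^2$ |
| (iii)–(v) | §5.1 with $d\mu=dt$ |
| (i), (iii)–(v) | §5.2 |
| (iii)–(vi) | the adjoint of the operator in §5.2 |
| all except (ii) | §5.1 with $d\mu=t\,dt$ |
| all | the identity |

The first and last rows are immediate. For the others, let
$$
\mathcal H=\Big\{h(t)=\sum_{n\ge0}a_nt^n:\ a_n\in\mathbb R,\ \|h\|^2=\sum_n a_n^2<\infty\Big\}\cong\ell^2 .
$$
Multiplication by $t$ is an isometry of $\mathcal H$. Restriction $\mathcal H\to C[0,\frac12]$ is bounded and injective, and its range is dense by the Weierstrass theorem. All integrals below are over $[0,\frac12]$ unless indicated otherwise. We use the standard fact that a bounded, everywhere defined, monotone linear operator is maximally monotone.

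### 5.1. Equal domains and a range of codimension one

Let $X=\mathcal H\oplus\mathcal H$, and let $d\mu$ be $dt$ or $t\,dt$. Define a bounded self-adjoint operator $Q$ on $X$ by
$$
\langle Qh,k\rangle=\int h\cdot k\,d\mu .
$$
It is injective, so its range is dense. Let $M$ and $M^{\mathsf T}$ denote multiplication on $X$ by the matrix
$$
M(t)=\begin{pmatrix}1&2\\-2&t\end{pmatrix}
$$
and by its transpose. Both are boundedly invertible, because multiplication by $\det M(t)=4+t$ is invertible on $\mathcal H$.

Define $A(Qh)=Mh$ for $h=(h_1,h_2)\in X$. Then
$$
\langle Qh,Mh\rangle=\langle Qh,M^{\mathsf T}h\rangle=\int(h_1^2+th_2^2)\,d\mu>0\qquad(h\ne0).
$$
So $A$ is strictly monotone, and hence paramonotone. It is maximally monotone because $A^{-1}=QM^{-1}$ is bounded and everywhere defined.

The identity $\langle Qh,M^{\mathsf T}k\rangle=\langle Qk,Mh\rangle$ shows that $(Qk,M^{\mathsf T}k)\in\operatorname{gra}A^*$ for all $k\in X$. These points exhaust $\operatorname{gra}A^*$, since $M^{\mathsf T}$ is onto and $\ker A^*=(\operatorname{ran}A)^\perp=\{0\}$. Consequently
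$$
\operatorname{dom}A=\operatorname{dom}A^*=\operatorname{ran}Q,\qquad A_+(Qh)=(h_1,th_2).
$$
Thus $\operatorname{ran}A_+=\mathcal H\oplus t\mathcal H$ is closed of codimension one. Since $\operatorname{ran}A=X$, condition (ii) fails.

For both $A$ and $A^*$, condition (R1) says that for every $k\in X$ there is $C$ with
$$
\Big|\int h\cdot k\,d\mu\Big|\le C\Big(\int(h_1^2+th_2^2)\,d\mu\Big)^{1/2}\qquad(h\in X).\tag{9}
$$

If $d\mu=t\,dt$, then $\int(k_1^2+k_2^2/t)\,d\mu<\infty$, and (9) follows from the Cauchy–Schwarz inequality. So both $A$ and $A^*$ are rectangular.

If $d\mu=dt$, take $k=(0,1)$ and $h_1=0$. By density, (9) would extend to every continuous $h_2$. Take $h_2=1/(t+\varepsilon)$, and put $L_\varepsilon=\int h_2\,dt$. Since $\int th_2^2\,dt\le L_\varepsilon$, we would get $L_\varepsilon\le CL_\varepsilon^{1/2}$. But $L_\varepsilon\to\infty$ as $\varepsilon\downarrow0$. So neither $A$ nor $A^*$ is rectangular. This proves Theorem 2(a).

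### 5.2. A rectangular operator whose adjoint is not rectangular

Let $X=\mathcal H\oplus\mathcal H\oplus\mathcal H$, with coordinates indexed by $0,1,2$. Define
$$
J:X\to L^2(0,\tfrac12)^3,\qquad Jh=(h_0,\ t^{1/3}h_1,\ t^{2/3}h_2).
$$
Each diagonal entry of $J$ is bounded and injective with dense range. Hence each diagonal entry of $J^*$ is injective. Put $\Sigma=\operatorname{diag}(1,-1,-1)$ and
$$
M=\begin{pmatrix}t^2+t^4&2t&2t^2\\0&2&2t\\0&0&t^2\end{pmatrix},\qquad
M'=\Sigma M^{\mathsf T}\Sigma=\begin{pmatrix}t^2+t^4&0&0\\-2t&2&0\\-2t^2&2t&t^2\end{pmatrix}.
$$
Direct expansion gives
$$
\begin{aligned}
\xi\cdot M\xi&=\xi_1^2+(t\xi_0+\xi_1+t\xi_2)^2+t^4\xi_0^2,\\
\xi\cdot M'\xi&=\xi_1^2+(t\xi_0-\xi_1-t\xi_2)^2+t^4\xi_0^2 .
\end{aligned}\tag{10}
$$
So $B=J^*MJ$ and $B'=J^*M'J=\Sigma B^*\Sigma$ are bounded and strictly monotone on $X$.

Let $A$ be the partial inverse of $B$, in the sense of Spingarn [10], whose graph is $\{(x_B(h),f_B(h)):h\in X\}$, where
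$$
x_B(h)=\big(h_0,(Bh)_1,(Bh)_2\big),\qquad f_B(h)=\big((Bh)_0,h_1,h_2\big).
$$
This exchange of coordinates is a linear bijection of $X\times X$ that preserves $\langle x,f\rangle$. Hence $A$ is maximally monotone. Since $\langle x_B(h),f_B(h)\rangle>0$ for $h\ne0$, it is single-valued and strictly monotone. It is densely defined because $D^\perp=A0=\{0\}$.

For $y,g\in X$,
$$
\langle x_B(h),g\rangle-\langle y,f_B(h)\rangle
=\langle h,\Sigma(g_0,y_1,y_2)\rangle-\langle Bh,\Sigma(y_0,g_1,g_2)\rangle .
$$
It follows that $\operatorname{gra}A^*=\{(x_{B'}(k),f_{B'}(k)):k\in X\}$. In particular, $A^*$ is also maximally monotone.

In the rest of this subsection, $\xi=Jh$ and $\eta=Jk$. We have
$$
\langle x_B(k),f_B(h)\rangle=\int\big(\eta_0(M\xi)_0+(M\eta)_1\xi_1+(M\eta)_2\xi_2\big)\,dt,\tag{11}
$$
and the same formula holds with $B'$ and $M'$.

*$A$ is rectangular.* Put $\alpha=\xi_1$, $\beta=t\xi_0+\xi_1+t\xi_2$ and $\gamma=t^2\xi_0$. By (10),
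$$
\langle x_B(h),f_B(h)\rangle=\int(\alpha^2+\beta^2+\gamma^2)\,dt .
$$
The integrand in (11) equals
$$
\eta_0\big(2t\beta+(t^2-1)\gamma\big)+(2\eta_1+2t\eta_2)\alpha+\eta_2(t\beta-t\alpha-\gamma).
$$
For fixed $k$, the Cauchy–Schwarz inequality therefore gives (R2).

*$A^*$ is not rectangular.* Take $k=(0,1,0)$. Condition (R2) for $A^*$ would give
$$
\Big|\int(2t^{1/3}\xi_1+2t^{4/3}\xi_2)\,dt\Big|\le C\Big(\int\xi\cdot M'\xi\,dt\Big)^{1/2}
$$
for all $\xi\in\operatorname{ran}J$, and hence, by density, for all $\xi\in L^2(0,\frac12)^3$. Choose $\xi=(\psi,0,\psi)$ with $\psi=t^{-8/3}\mathbf 1_{[\varepsilon,1/2]}$. By (10), the inequality becomes
$$
2L_\varepsilon\le CL_\varepsilon^{1/2},\qquad L_\varepsilon=\int_\varepsilon^{1/2}t^{-4/3}\,dt .
$$
This is false for small $\varepsilon$.

*The range of $A_+$ is closed.* Suppose $x_B(h)=x_{B'}(k)$. Then $\xi_0=\eta_0$, and injectivity of the entries of $J^*$ gives
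$$
2\xi_1+2t\xi_2=-2t\xi_0+2\eta_1,\qquad
t^2\xi_2=-2t^2\xi_0+2t\eta_1+t^2\eta_2 .
$$
Substitute $t=\tau^3$. Each term with subscript $i$ becomes a convergent power series in $\tau$ whose exponents are all congruent to $i$ modulo $3$. So each equation holds separately for each subscript.

The first equation gives $\xi_0=\xi_2=0$ and $\xi_1=\eta_1$. The second gives $\eta_1=0$. Thus $h=0$, and $\operatorname{dom}A\cap\operatorname{dom}A^*=\{0\}$. Since $A0=A^*0=\{0\}$, we obtain $\operatorname{ran}A_+=\{0\}$.

This proves Theorem 2(b) and gives the third row of the table. Since $A^{**}=A$ and $(A^*)_+=A_+$, the operator $A^*$ gives the fourth row. ∎

## 6. Proof of Theorem 3

Let $G$ be bounded, linear and skew. The map $(x,f)\mapsto(x,f+Gx)$ is a linear bijection of $X\times X^*$ that preserves $\langle x,f\rangle$. Hence $A+G$ is maximally monotone, and it has the same $D$, $|\cdot|$, $N$ and $E$ as $A$. In particular, (P) is unchanged, so it suffices to prove (a) for $A$.

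**(a)** Assume (P) and (iv). By Lemmas 5–7, the ranges of $A$ and $A^\dagger$ lie in $(\ker A)^\perp=N^\perp=E$. Thus (i) holds, and Lemma 6 gives the stated equivalences.

To prove (vi), fix $g\in\operatorname{ran}A^\dagger\subseteq E$. Maximality of $A$ gives $F_A(z,w)\ge\langle z,w\rangle$ on $X\times X^*$. So, for every $(y,v)\in\operatorname{gra}A^\dagger$,
$$
\langle y,g\rangle-\langle y,v\rangle\le F_A(-y,v-g)=\sup_{x\in D}\big(-\langle x,g\rangle-|x|^2\big)<\infty .
$$
The bound does not depend on $(y,v)$. By scaling, $A^\dagger$ satisfies (R1).

**(b)** If $A$ is not rectangular, take $G=0$. Otherwise $\operatorname{ran}A\subseteq E$. By Lemma 7, there is $h\in N^\perp\setminus E$.

The subspace $N=\ker A$ is closed. The quotient $D/N$ is infinite-dimensional, since otherwise (P) would follow from the equivalence of norms. So we can choose $x_0\in D\setminus N$ with $\langle x_0,h\rangle=0$, and then $g\in N^\perp$ with $\langle x_0,g\rangle=1$. For $\varepsilon>0$, put
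$$
Gx=\varepsilon\big(\langle x,g\rangle h-\langle x,h\rangle g\big).
$$
This operator is skew, has rank at most two, and has norm $O(\varepsilon)$. It vanishes on $N$, so $N\subseteq\ker(A+G)$ and $A+G$ is paramonotone. For $f_0\in Ax_0$, we have
$$
f_0+\varepsilon h\in\operatorname{ran}(A+G)\setminus E .
$$
By Lemma 6, $A+G$ is not rectangular. ∎
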